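\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\am}{\alpha_{\rm max}}
\newcommand{\sph}{{\rm sph}}

\title{Sharp Bounds on Fast Scrambling in De Sitter Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study how quickly a perturbation brings antipodal observers in de Sitter (dS) space into causal contact, and how their correlations grow on the way, in the setting of the DS/dS correspondence. We allow any dimension $D\geq3$, any angular distribution of the emitted energy and observers of finite mass, and we work to all orders in the strength of the shock wave. We find sharp bounds on the scrambling time. In empty dS, every perturbation of energy $E$ has $\tau_*=\frac{\beta}{2\pi}\log\frac{4(D-2)S}{\eta\beta E}$ with $1\leq\eta\leq\sqrt{\pi}\,\Gamma(\frac D2)/\Gamma(\frac{D-1}{2})$. The spherical shell is the unique slowest perturbation, and a radial drop from the central slice is a fastest one. We then consider any probe field theory, free or interacting, with the standard algebra of null translations on the horizon. We show that its two-sided out-of-time-ordered correlator (OTOC) increases at all times before $\tau_*$, at a rate that is never smaller than $2\pi/\beta$. The value that bounds chaos from above for black holes is therefore a lower bound in dS. Finally, we show that the OTOC of any shock lies between the OTOC of the spherical shell and its translate by the time $\frac{\beta}{2\pi}\log\eta$, and that this time cannot be reduced.}

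\begin{document}
\maketitle

\section{Introduction}

Shock waves have taught us much of what we know about the chaotic dynamics of black holes. They show that black holes are fast scramblers \cite{Sekino,SS} and that they saturate the bound $2\pi/\beta$ on the Lyapunov exponent \cite{MSS}. De Sitter (dS) space is also expected to scramble fast \cite{Addendum}, but there positive energy tends to bring distant observers into causal contact \cite{GaoWald}. Geng \cite{Geng} studied this effect in the DS/dS correspondence \cite{Karch,AKST}, and Aalsma and Shiu \cite{AS} studied it in the static patch. Using geodesics in three dimensions, Geng argued that a shock makes the wormhole between antipodal points traversable after a time $\frac{\beta}{2\pi}\log S+\mathcal O(1)$. He also found that the two-sided out-of-time-ordered correlator (OTOC) initially grows with exponent $2\pi/\beta$.

The subject has since advanced a great deal. Signalling through particular shocks was analysed in \cite{ACMSS,BMR}. The recoil of the observer was shown to give the exponent $4\pi/\beta$ \cite{KL}. Harlow and Zhao \cite{HZ} named the growth of the OTOC anti-scrambling and solved it in two dimensions and for spherical shells in three. Chen, Stanford, Tang and Yang \cite{CSTY} combined recoil and backreaction in one shock wave, and Milekhin, Narovlansky and Xu \cite{MNX} established the initial perturbative growth for free scalars of any mass in any dimension.\footnote{The consequences for a quantum description of the static patch are discussed in these papers and in \cite{CK,KMTVX}.} These calculations concern particular sources and free or two-dimensional conformal probes. To our knowledge, they leave open how much the scrambling time can depend on the perturbation, and whether the growth persists beyond leading order for general shocks and probes. The second question is not obvious, because for $D\geq4$ a shock gives an arbitrarily large time \emph{delay} near each of its quanta.

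In this paper we answer both questions for classical shocks of arbitrary profile. Let quanta of total energy $E$ be emitted at time $-\tau$, and let $\tau_*$ be the value of $\tau$ at which the antipodal observers at time zero come into causal contact. In empty dS with entropy $S$ we will show that
\begin{equation}
\tau_*=\frac{\beta}{2\pi}\log\frac{4(D-2)S}{\eta\,\beta E},\qquad
1\leq\eta\leq\eta_D\equiv\frac{\sqrt\pi\,\Gamma(\frac D2)}{\Gamma(\frac{D-1}2)} .
\label{eq:main1}
\end{equation}
Both bounds are attained, and we find all perturbations that attain them. For example $\eta_3=\pi/2$ and $\eta_4=2$. We also find the sharp upper bound on $\eta$ for observers of finite mass and any recoil.

Next let $F(\tau)$ be the two-sided OTOC, $F_0$ its value without the shock, and $F_\sph$ its value for a spherical shell of the same energy. For any probe theory with the standard horizon algebra recalled in Sec.~\ref{sec:corr}, we will show that up to the scrambling time
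\begin{equation}
F_0<F_\sph(\tau)\leq F(\tau)\leq F_\sph\Big(\tau+\frac{\beta}{2\pi}\log\eta\Big),
\qquad
\frac{d}{d\tau}\log(F-F_0)\geq\frac{2\pi}{\beta}.
\label{eq:main2}
\end{equation}
These inequalities hold to all orders in $GEe^{2\pi\tau/\beta}$ and do not use the geodesic approximation.

The paper is organized as follows. In Sec.~\ref{sec:basics} we describe the backgrounds. In Sec.~\ref{sec:shock} we review the known shock waves, write down the general one and prove that its Green's function is concave. In Sec.~\ref{sec:scr} we derive \eqref{eq:main1} and \eqref{eq:main2} and apply them to DS/dS. We conclude in Sec.~\ref{sec:final}.

\section{Basics of De Sitter Space and the DS/dS Correspondence}\label{sec:basics}

This section fixes notation. We set the dS radius to one and write $n=D-2$. Points of $S^n$ are unit vectors $\Omega$, the operator $\nabla^2$ is the Laplacian on the unit $S^n$, and a bar denotes the average over $S^n$.

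\subsection{Kruskal Patch and the Central Slice}

We parametrize the hyperboloid $-X_0^2+X_1^2+\dots+X_D^2=1$ by
\begin{equation}
X_0=\frac{u+v}{1-uv},\qquad X_D=\frac{v-u}{1-uv},\qquad X_i=\frac{1+uv}{1-uv}\,\Omega_i ,
\end{equation}
with $i=1,\dots,D-1$. The metric is
\begin{equation}
ds^2=-A(uv)\,du\,dv+a(uv)^2d\Omega_n^2 ,\label{eq:metric}
\end{equation}
with $A=4/(1-uv)^2$ and $a=(1+uv)/(1-uv)$. Two antipodal observers sit at $uv=-1$:
\begin{equation}
{\rm L}:\ (u,v)=(e^{\kappa t},-e^{-\kappa t}),\qquad
{\rm R}:\ (u,v)=(-e^{-\kappa t},e^{\kappa t}).\label{eq:obs}
\end{equation}
Here $\kappa=2\pi/\beta$ is the surface gravity, which equals one in empty dS.

The DS/dS correspondence \cite{Karch,AKST} uses the radial coordinate defined by $X_1=\cos r$. The dual theory lives on the central slice $X_1=0$, which is a $dS_{D-1}$, and two throats end at $r=0$ and $r=\pi$. Both observers lie on the central slice. At their position the radial directions into the throats are $\Omega=\pm e_1$, and the directions along the slice have $\Omega_1=0$.

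\subsection{Adding Massive Observers}

We also allow each observer to be a static, transparent, spherical body of mass $M$, or a conical defect if $D=3$. The metric still has the form \eqref{eq:metric}, and we scale $u,v$ so that the centres are at \eqref{eq:obs}. Outside the bodies it is Schwarzschild--de Sitter, with $|\nabla a|^2=1-a^2-m/a^{n-1}$ and $m\propto GM$.

Write $a_0=a(0)$ and $A_0=A(0)$ for the values on the cosmological horizon, whose area is $4GS$. Expanding $|\nabla a|^2$ there gives
\begin{equation}
a'(0)=\tfrac12\kappa A_0,\qquad \kappa a_0=\tfrac12\big[(n+1)a_0^2-(n-1)\big].
\end{equation}
So $\kappa a_0$ decreases from $1$ to $0$ as $M$ increases from zero to its maximal value. We define
\begin{equation}
\mu^2\equiv n\kappa a_0\equiv\nu(\nu+n-1),\qquad 0<\nu\leq1 .
\end{equation}
Empty dS has $\nu=1$, and light observers have $1-\nu\propto GM$.

\section{The Exact Shock Wave of an Arbitrary Perturbation}\label{sec:shock}

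\subsection{Review of Previous Works}

Shock waves on a Killing horizon are obtained by cutting the spacetime along the horizon and regluing it with a shift \cite{DtH,Sfetsos}. Hotta and Tanaka \cite{HT} found the dS solution sourced by two opposite particles. The equation for the shift in the presence of massive observers, and its point-source solution, appear in \cite{CSTY} and, for $D=3$, in \cite{HZ}. There it is also shown that the $\ell=1$ part of the shift describes the recoil of the emitter.

In \cite{Geng} a constant shift is applied across the horizon of the DS/dS patch. That surface is a light cone whose cross sections change in size, so a constant shift makes its induced metric discontinuous. However, a quantum dropped radially by L at a very early time approaches a null line that lies both on this cone and on the Killing horizon $u=0$. We glue along the Killing horizon, where every shift is an isometry of the induced metric. The geodesic length found in \cite{Geng} will reappear in Sec.~\ref{sec:geo}, with the constant replaced by the maximum of the shift.

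\subsection{Shock Wave Geometry}

Let L emit massless quanta of total Killing energy $E$ at time $t=-\tau$. Their angular distribution of energy is a probability measure $\rho$ on $S^n$, normalized so that the uniform one is $\rho=1$. It may contain point particles. We write
\begin{equation}
\vec q=\overline{\rho\,\Omega},\qquad q=|\vec q\,|\leq1 ,
\end{equation}
so that $q$ is the net momentum divided by the energy.

As usual we take the limit $\beta E/S\to0$ with $\beta Ee^{\kappa\tau}/S$ fixed. The quanta travel on $u=e^{-\kappa\tau}\to0$, and the Killing vector on the horizon $v=0$ is $\kappa u\partial_u$. Hence
\begin{equation}
T_{uu}=\frac{Ee^{\kappa\tau}}{4G\kappa S}\,\rho(\Omega)\,\delta(u).
\end{equation}
The exact solution consists of the two halves $u<0$ and $u>0$ of \eqref{eq:metric}, glued by \cite{DtH,Sfetsos}
\begin{equation}
v_+=v_--\alpha(\Omega).\label{eq:glue}
\end{equation}
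The subscript $+$ refers to $u>0$, so a positive $\alpha$ is a time advance.

We recall the equation for $\alpha$ in order to fix its normalization. A cut $v=h(\Omega)$ of the surface $u=0$ has the transverse null normal $\partial_u+\frac{A_0}{2a_0^2}\nabla^ih\,\partial_i+(\cdots)\partial_v$. Its expansion is
\begin{equation}
\theta=\frac{A_0}{2a_0^2}\nabla^2h+n\frac{a'(0)}{a_0}h=\frac{A_0}{2a_0^2}(\nabla^2+\mu^2)h .
\end{equation}
By the Raychaudhuri equation $\theta$ jumps by $-8\pi G\int T_{uu}du$ across the shock, while by \eqref{eq:glue} $h$ jumps by $-\alpha$. Therefore
\begin{equation}
(\nabla^2+\mu^2)\alpha=\mu^2\ab\,\rho,\qquad
\ab=\frac{2a_0^2}{\mu^2A_0}\,\frac{\beta E}{S}\,e^{\kappa\tau}.\label{eq:shock}
\end{equation}
Averaging the first equation confirms that $\ab$ is the mean of $\alpha$. It is positive and independent of $\rho$.

For $\nu<1$ the solution is unique. For $\nu=1$ the $\ell=1$ harmonics are zero modes, and a solution exists only if $q=0$. This is momentum conservation, since there is no body to take the recoil. In that case we choose the solution with no $\ell=1$ component, which is the limit of the unique solution as $M\to0$ at $q=0$.

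\subsection{The Green's Function Is Concave}\label{sec:green}

We now write the solution as
\begin{equation}
\alpha(e)=\ab\int K_\nu(e\cdot\Omega)\,d\rho(\Omega),\label{eq:conv}
\end{equation}
and show that $K_\nu(z)$ is strictly concave in $z$, and strictly decreasing if $\nu<1$. The idea is to expand it in positive bump functions instead of spherical harmonics.

Put $x=(1+z)/2$ and define
\begin{equation}
\delta_k(z)=x^k\big/\,\overline{x^k},\qquad \overline{x^k}=\frac{(n/2)_k}{(n)_k},\qquad k=0,1,2,\dots
\end{equation}
Each $\delta_k$ is non-negative with unit mean, and $\delta_k$ tends to the normalized delta function $\delta$ at $z=1$ as $k\to\infty$. On functions of $x$ we have $\nabla^2=x(1-x)\partial_x^2+\frac n2(1-2x)\partial_x$, which gives
\begin{equation}
\nabla^2\delta_k=\lambda_k(\delta_{k-1}-\delta_k),\qquad \lambda_k=k(k+n-1).\label{eq:ladder}
\end{equation}
For $0<\nu<1$ we claim that
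\begin{equation}
K_\nu=1+\sum_{k\geq1}w_k(1-\delta_k),\qquad
w_k=\mu^2\,\frac{\Gamma(k-\nu)\,\Gamma(k+\nu+n-1)}{\Gamma(k+1)\,\Gamma(k+n)}>0 .\label{eq:K}
\end{equation}
Since $w_k\sim\mu^2/k^2$, the series converges in $L^1(S^n)$. The weights obey $\lambda_{k+1}w_{k+1}=(\lambda_k-\mu^2)w_k$. By \eqref{eq:ladder}, the action of $\nabla^2+\mu^2$ on the partial sum $K^{(N)}$ therefore telescopes:
\begin{equation}
(\nabla^2+\mu^2)K^{(N)}=c_N+\lambda_{N+1}w_{N+1}\delta_N,\qquad
c_N=\mu^2\Big(1+\sum_{k=1}^Nw_k\Big)-nw_1 .\label{eq:tele}
\end{equation}
Averaging gives $c_N=\mu^2-\lambda_{N+1}w_{N+1}$, which tends to zero. So $(\nabla^2+\mu^2)K_\nu=\mu^2\delta$, and the claim follows.

For $\nu=1$ we omit the term $k=1$, which is $-w_1z$ and drops out of \eqref{eq:conv} when $q=0$. This leaves
\begin{equation}
K_1=1+n\sum_{k\geq2}\frac{1-\delta_k}{k(k-1)},\qquad
(\nabla^2+n)K_1=n\delta-n(n+1)z ,\label{eq:K1}
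\end{equation}
where the second equation follows by the same telescoping. For $q=0$, \eqref{eq:conv} then solves \eqref{eq:shock} and has no $\ell=1$ component.

Every $1-\delta_k$ is decreasing and concave in $z$, and strictly concave for $k\geq2$. All the weights are positive, so $K_\nu$ has the stated properties.

We will need its values. From $c_N\to0$ we get $K_\nu(-1)=nw_1/\mu^2$. Also, $K_\nu$ is a power series in $x$ that solves the homogeneous equation for $x<1$. Hence for $\nu<1$
\begin{equation}
K_\nu(z)=\frac{\Gamma(1-\nu)\Gamma(n+\nu)}{\Gamma(n)}\;{}_2F_1\Big(-\nu,\nu+n-1;\frac n2;\frac{1+z}2\Big).\label{eq:hyp}
\end{equation}
For $n=1$ and $z=\cos\vartheta$ this is $\frac{\pi\nu}{\sin\pi\nu}\cos\nu(\pi-\vartheta)$, in agreement with \cite{HZ,CSTY}. We now use Gauss's formula
\begin{equation*}
{}_2F_1\big(b_1,b_2;\tfrac{b_1+b_2+1}2;\tfrac12\big)=\frac{\sqrt\pi\,\Gamma(\frac{b_1+b_2+1}{2})}{\Gamma(\frac{b_1+1}2)\Gamma(\frac{b_2+1}2)}
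\end{equation*}
and the duplication formula for $\Gamma$. They give
\begin{equation}
K_\nu(0)=\frac{\Gamma(1-\frac\nu2)\,\Gamma(\frac{n+1+\nu}2)}{\Gamma(\frac{n+1}2)} .\label{eq:K0}
\end{equation}
At $z=0$ the term $k=1$ of \eqref{eq:K} vanishes, and the rest converges uniformly as $\nu\to1$. So \eqref{eq:K0} also holds at $\nu=1$, where it equals $\eta_D$.

\section{Traversable Wormhole, Fast Scrambling and the Growth of the OTOC}\label{sec:scr}

We first summarize the logic of this section. Causal contact between L and R is controlled by the maximum of $\alpha$, whereas the energy fixes its mean. The concavity of $K_\nu$ bounds the ratio of the two, and this bounds the scrambling time. The OTOC will turn out to be the average of an exponential that is linear in $\alpha$. It is thus a convex functional of $\alpha$, and convexity gives \eqref{eq:main2}.

\subsection{When the Wormhole Opens}

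Since $K_\nu$ is bounded above and upper semicontinuous, $\alpha$ attains a finite maximum $\am$. We claim that a signal sent by R at time $t_R$ can reach L by time $t_L$ if and only if
\begin{equation}
\am\geq e^{\kappa t_R}+e^{-\kappa t_L}.\label{eq:contact}
\end{equation}
On each side of the shock, $u$ and $v$ are non-decreasing along future-directed causal curves. The signal therefore meets the shock at $v_-\geq e^{\kappa t_R}$ and must leave it at $v_+\leq-e^{-\kappa t_L}$. With \eqref{eq:glue} this shows that \eqref{eq:contact} is necessary. The radial light ray that crosses the shock where $\alpha$ is largest shows that it is sufficient.

We define $\tau_*$ by $\am=2$, which is the threshold for $t_L=t_R=0$. This is also the threshold used in \cite{Geng}. From \eqref{eq:shock},
\begin{equation}
\tau_*=\frac{\beta}{2\pi}\log\Big(\frac{\mu^2A_0}{a_0^2}\,\frac{S}{\eta\,\beta E}\Big),\qquad
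\eta\equiv\frac{\am}{\ab}.\label{eq:tstar}
\end{equation}
In empty dS we have $\mu^2A_0/a_0^2=4(D-2)$. All the dependence on the shape of the perturbation is in $\eta$.

\subsection{The Scrambling Time Obeys Sharp Bounds}

For every $\rho$ we will show that
\begin{align}
1\leq\eta&\leq K_\nu(0) &&\text{if } q=0,\ 0<\nu\leq1,\label{eq:b1}\\
1+\frac{\mu^2q}{n-\mu^2}\leq\eta&\leq K_\nu(-q) &&\text{for any } q,\ 0<\nu<1.\label{eq:b2}
\end{align}
The upper bounds are attained if and only if all the quanta lie on a cone $e\cdot\Omega=-q$ for some unit vector $e$. The value $\eta=1$ is attained only by the spherical shell. Setting $\nu=1$ in \eqref{eq:b1} gives \eqref{eq:main1}.

For the upper bounds, apply Jensen's inequality to \eqref{eq:conv}. In any direction $e$,
\begin{equation}
\frac{\alpha(e)}{\ab}=\int K_\nu(e\cdot\Omega)\,d\rho\;\leq\;K_\nu(e\cdot\vec q\,)\;\leq\;K_\nu(-q).\label{eq:jensen}
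\end{equation}
The last step is trivial for $q=0$ and otherwise uses that $K_\nu$ is decreasing. By strict concavity, equality holds throughout exactly when $e\cdot\Omega=-q$ on the support of $\rho$. Such distributions exist for every $q$. For example, take two quanta of equal energy in the directions $-qe\pm\sqrt{1-q^2}\,e'$ with $e'\perp e$.

For the lower bounds, multiply \eqref{eq:shock} by $\Omega$ and average. This gives $(n-\mu^2)\,\overline{\alpha\Omega}=-\mu^2\ab\,\vec q$. Since $\am-\alpha\geq0$, for $\nu<1$ we have
\begin{equation}
\am-\ab\;\geq\;\big|\,\overline{(\am-\alpha)\Omega}\,\big|=\frac{\mu^2q}{n-\mu^2}\,\ab .
\end{equation}
The inequality $\am\geq\ab$ holds for all $\nu$. Equality forces $\alpha$, and hence $\rho$, to be uniform. This completes the proof.\footnote{For $\nu=1$, \eqref{eq:shock} is the equation of Christoffel's problem in convex geometry, and $K_1$ is Berg's kernel \cite{Berg} up to normalization and a multiple of $z$. For $D=3$, $\alpha$ is the support function of a plane convex figure of perimeter $2\pi\ab$. The constant $\eta_D$ is also the one in Linhart's inequality between circumradius and mean width \cite{Linhart}. For $D\geq4$ our $\alpha$ need not be a support function, and it may be unbounded below.}

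In empty dS$_4$, for instance, the scrambling times of all perturbations of given energy lie in a window of width exactly $\frac{\beta}{2\pi}\log2$. For light observers we have $n-\mu^2=(1-\nu)(n+\nu)$ and $w_1\simeq n/(1-\nu)$. Both sides of \eqref{eq:b2} are then comparable to $1+q/(1-\nu)$. Up to factors depending only on $D$, this gives
\begin{equation}
e^{-\kappa\tau_*}\asymp\frac{\beta E}{S}+\frac{qE}{M}
\end{equation}
uniformly in $\rho$. The two terms are the gravitational and recoil time scales of \cite{HZ,CSTY,KL}. We do not claim that the lower bound in \eqref{eq:b2} is sharp for $q>0$.

\subsection{The Radial Drop Is a Fastest Scrambler}

We now apply this to the process considered in \cite{Geng}, where energy is dropped radially from the central slice. If a massive observer drops it into one throat, then $q=1$ and $\eta=K_\nu(-1)$. This is the largest value for any perturbation of that background.

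In empty dS the constraint $q=0$ requires equal energies in the two throats. This is the Hotta--Tanaka shock, and it has $\eta=\eta_D$. The equality condition in \eqref{eq:jensen} says that the fastest rays are those with $e\perp e_1$, which run along the central slice.\footnote{That the fastest rays in this particular shock have the largest impact parameter was noted in \cite{BMR}.} So the radial drop is as fast as any perturbation can be, but the bulk gives no shortcut relative to the slice.

A true shortcut arises if L emits isotropically \emph{within} the central slice. Since $(\nabla^2+n)|\Omega_1|=2\delta(\Omega_1)$ and $\overline{|\Omega_1|}=1/\eta_D$, the solution in empty dS is
\begin{equation}
\alpha=\eta_D\,\ab\,|\Omega_1| .
\end{equation}
This also saturates the bound. The shift vanishes on the central slice, so the induced metric is exactly $dS_{D-1}$, in which antipodal observers never communicate. Nevertheless, for $\tau\geq\tau_*$ they are connected at time zero by a signal through the bottom of either throat.

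\subsection{Geodesics and Mutual Information}\label{sec:geo}

In empty dS the result extends to every antipodal pair $\pm X$ with $s\equiv X_D-X_0>0$. The null rotations
\begin{equation}
X_i\to X_i-sc_i,\qquad X_0+X_D\to X_0+X_D+2c_iX_i-sc_ic_i
\end{equation}
preserve $s$. They act on the horizon by $v\to v+c\cdot\Omega$, so they commute with \eqref{eq:glue}. Choosing $c_i=X_i/s$ moves the pair onto the worldlines of R and L. A boost then moves it to $t=0$ and replaces $\alpha$ by $s\alpha$. Hence $\pm X$ are in causal contact if and only if $s\am\geq2$.

Before this happens, consider a path made of two geodesic segments that meet on the shock at $(v_-,\Omega)$. After the above isometries its length is $\arccos v_-+\arccos(s\alpha-v_-)$. Extremizing over $v_-$ gives $2\arccos(s\alpha/2)$, and $\Omega$ must then be a critical point of $\alpha$. The shortest such geodesic has length
\begin{equation}
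d=2\arccos\big(s\,e^{\tau-\tau_*}\big).
\end{equation}

For $D=3$, take intervals of size $\phi<\pi$ centred on L and R at time zero. Their endpoints have $s=\cos\frac\phi2$. The prescription of \cite{Geng} joins antipodal endpoints and subtracts the vacuum length. If we adopt it, the mutual information for an arbitrary shock is
\begin{equation}
I=\frac{\phi}{2G}+\frac1G\arcsin\Big(e^{\tau-\tau_*}\cos\frac\phi2\Big).
\end{equation}
It depends on the perturbation only through $\tau_*$, and it saturates at $\tau_*+\log\sec\frac\phi2$. None of our other results relies on this prescription.

\subsection{Correlation Functions}\label{sec:corr}

We now put a probe quantum field theory on the background, in its Hartle--Hawking state $|0\rangle$. Let $\mathcal M$ be the algebra of the right static patch. Its modular operator $\Delta$ generates static time translations, and its modular conjugation $J$ reflects $(u,v)\to(-u,-v)$. For a smooth function $h$ on the sphere define
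\begin{equation}
P_h=\int_{u=0}h(\Omega)\,T_{vv}\,dv\,d({\rm Area}),\qquad U(h)=e^{iP_h},
\end{equation}
where $T_{vv}$ is the stress tensor of the probe. Our only assumptions about its dynamics are the following.
\begin{itemize}
\item[(i)] The $P_h$ are linear in $h$, commute with each other, annihilate $|0\rangle$ and are covariant under rotations. If $h\geq0$ then $P_h\geq0$.
\item[(ii)] $U(h)$ translates operators along the horizon by $h$. In particular, for $h\geq0$, $U(h)\mathcal MU(-h)\subset\mathcal M$ is the algebra of the region beyond the cut $v=h$.
\end{itemize}
These properties were established for free fields in \cite{Wall}. For interacting theories they are the standard ones, derived at the physical level of rigour in \cite{CTT}; see \cite{Rosso,FS} for dS and other Killing horizons. Borchers' theorem \cite{Borchers} states that a unitary group with a positive generator, which fixes $|0\rangle$ and maps $\mathcal M$ into itself for positive parameter, obeys
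\begin{equation}
\Delta^{it}U(h)\Delta^{-it}=U(e^{-2\pi t}h),\qquad JU(h)J=U(-h).\label{eq:borchers}
\end{equation}
It applies here for every $h\geq0$.

Let $V_R$ be a rotationally invariant operator localized near R at $t=0$, and let $V_L=JV_RJ$ be its mirror image.\footnote{For operators with spin, sum $F$ over a rotation multiplet. The state $\chi$ below then becomes an invariant density matrix and nothing else changes.} Localization means that $V_R=U(b)V'U(-b)$ with $V'\in\mathcal M$ and a constant $0<b<1$. For a field smeared over a small region, $b$ is arbitrarily close to one. We take $\rho$ to be smooth and work in the range
\begin{equation}
\am<2b,\qquad\text{that is}\qquad \tau<\tau_*+\kappa^{-1}\log b.\label{eq:range}
\end{equation}

As in \cite{SS,Geng}, the two-sided OTOC $\langle W^\dagger V_LV_RW\rangle/\langle W^\dagger W\rangle$ is the two-point function in the shock created by $W$. The gluing \eqref{eq:glue} translates $V_L$ by $\alpha$ relative to $V_R$, so
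\begin{equation}
F=\langle0|V_L\,U(-\alpha)\,V_R|0\rangle=\langle0|JV'J\;U(h)\,V'|0\rangle,\qquad h=2b-\alpha>0.\label{eq:F}
\end{equation}
The second form uses \eqref{eq:borchers}. Although $\alpha$ has no definite sign, $h$ is positive.

From \eqref{eq:borchers} we have
\begin{equation}
\Delta^{it}U(h)V'|0\rangle=\exp\big(ie^{-2\pi t}P_h\big)\,\Delta^{it}V'|0\rangle .
\end{equation}
Both $V'|0\rangle$ and $U(h)V'|0\rangle$ lie in $\mathcal M|0\rangle$, which is in the domain of $\Delta^{1/2}$. Since $P_h\geq0$, the exponential is bounded for $-\frac12\leq{\rm Im}\,t\leq0$. Both sides are therefore analytic in this strip, and at $t=-i/4$ we find
\begin{equation}
\Delta^{1/4}U(h)V'|0\rangle=e^{-P_h}|\chi'\rangle,\qquad |\chi'\rangle\equiv\Delta^{1/4}V'|0\rangle .
\end{equation}
The Tomita relation gives $\langle0|JV'J=\langle0|V'^\dagger\Delta^{1/2}$. So \eqref{eq:F} becomes $F=\langle\chi'|e^{-P_h}|\chi'\rangle$, and in particular $F_0=\langle\chi'|e^{-2bP_1}|\chi'\rangle>0$. In the normalized state $|\chi\rangle=F_0^{-1/2}e^{-bP_1}|\chi'\rangle$ this reads
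\begin{equation}
\frac{F}{F_0}=\big\langle e^{P_\alpha}\big\rangle_\chi .\label{eq:laplace}
\end{equation}
The $P_h$ commute, so this is an ordinary probabilistic average. The state $\chi$ is rotationally invariant and does not depend on the shock.\footnote{Continuations of this kind are familiar from modular chaos \cite{dBL}, and Laplace representations of perturbed two-point functions are used for SYK-like systems in \cite{GKZ}. What we add is their use for a profile of indefinite sign on a cosmological horizon.}

\subsection{The Chaos Bound Becomes a Lower Bound}

We can now prove \eqref{eq:main2} in the range \eqref{eq:range}. All averages below are finite because $|P_h|\leq\max|h|\,P_1$ and $\langle e^{2bP_1}\rangle_\chi<\infty$.

For $0\leq c<2b$, the map $h\mapsto\langle e^{cP_1}P_h\rangle_\chi$ is a positive, rotationally invariant linear functional. It must be a multiple of the average over the sphere:
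\begin{equation}
\langle e^{cP_1}P_h\rangle_\chi=\bar h\,\langle e^{cP_1}P_1\rangle_\chi .\label{eq:haar}
\end{equation}
In particular $\langle P_\alpha\rangle_\chi=p\,\ab$ with $p=\langle P_1\rangle_\chi\geq0$. If $p=0$, the probe carries no null energy and $F=F_0$ identically. We exclude this trivial case.

Using $e^y\geq1+y$ and $\alpha\leq\am$, we have
\begin{equation}
e^{\ab P_1}\big(1+P_{\alpha-\ab}\big)\;\leq\;e^{P_\alpha}\;\leq\;e^{\am P_1}.
\end{equation}
Take the average in $\chi$. The term $P_{\alpha-\ab}$ drops out by \eqref{eq:haar}, and what remains on each side is the OTOC of a spherical shell. Since $\am=\eta\ab$ and $\ab\propto e^{\kappa\tau}$,
\begin{equation}
F_0<F_0\,e^{p\ab}\leq F_\sph(\tau)\leq F(\tau)\leq F_\sph\big(\tau+\kappa^{-1}\log\eta\big).\label{eq:sandwich}
\end{equation}
The second inequality is Jensen's. Thus the spherical shell gives the smallest OTOC at all times. The delays near localized quanta never outweigh the average advance. By \eqref{eq:b1}, in empty dS the last time shift is at most $\frac{\beta}{2\pi}\log\eta_D$, whatever the shock and the probe.

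For the growth rate, write $\alpha=\epsilon\hat\alpha$ with $\epsilon=e^{\kappa\tau}$ and $\hat\alpha$ fixed. The function
\begin{equation}
\Phi(\epsilon)=\log\frac{F}{F_0}=\log\langle e^{\epsilon P_{\hat\alpha}}\rangle_\chi
\end{equation}
is convex, because its second derivative is a variance. It vanishes at $\epsilon=0$. Therefore $\epsilon\Phi'(\epsilon)\geq\Phi(\epsilon)$, which says
\begin{equation}
\frac{d}{d\tau}\log\frac F{F_0}\;\geq\;\frac{2\pi}{\beta}\,\log\frac F{F_0}\;>\;0 .\label{eq:super}
\end{equation}
So even the logarithm of the OTOC grows at least exponentially. Using $y\log y\geq y-1$ with $y=F/F_0$, we obtain
\begin{equation}
\frac{d}{d\tau}\log(F-F_0)\geq\frac{2\pi}{\beta}.\label{eq:rate}
\end{equation}
The constant is optimal, because $F/F_0=1+p\ab+\frac12\langle P_\alpha^2\rangle_\chi+\dots$ for a weak shock.

The bound of \cite{MSS} has the form $\partial_\tau(F_0-F)\leq\kappa(F_0-F)$, and \eqref{eq:rate} is the same differential inequality. For a black hole $F_0-F$ is positive, so it limits the rate from above. In dS we have shown that $F_0-F$ is negative at all times before scrambling, so it limits the rate from below.

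This also accommodates both exponents in the literature. If $G\to0$ at fixed $M$ and $q>0$, then $\ab\to0$ while the $\ell=1$ part of $\alpha$ stays finite. The leading correction is then $\frac12\langle P_\alpha^2\rangle_\chi\propto e^{2\kappa\tau}$, with the exponent $4\pi/\beta$ seen in \cite{KL,CSTY,MNX}. The bound \eqref{eq:rate} holds throughout the crossover between the two regimes.

\subsection{A Solvable Example}

Take a conformally coupled free scalar in empty dS, with Wightman function proportional to $(1-X\cdot Y)^{-n/2}$. Between R at $t=0$ and the horizon we have $X\cdot Y=v$. So $V_R|0\rangle$ is an isotropic one-particle state, with wave function $k^{n/2-1}e^{ik}$ in the null momentum $k$ and with Klein--Gordon measure $k\,dk$. The operator $\Delta^{1/4}$ rotates $k\to ik$. The state $\chi\propto\Delta^{1/4}V_R|0\rangle$ therefore has momentum distribution $k^{n-1}e^{-2k}dk$, and \eqref{eq:laplace} gives
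\begin{equation}
\frac{F}{F_0}=\overline{\Big(1-\frac{\alpha}{2}\Big)^{-n}}
=1+\frac{\beta E}{4S}\,e^{\tau}+\dots\label{eq:conf}
\end{equation}
As a check, the pure isometry $\alpha=c\cdot\Omega$ gives $(1-c^2/4)^{-n/2}$. This is the vacuum correlator between R and the null-rotated image of L.

For a smooth shock, $\alpha\geq\am-C\vartheta^2$ at angular distance $\vartheta$ from a maximum. Then \eqref{eq:conf} diverges as $\tau\to\tau_*$. On the other hand, $F_\sph=F_0(1-\ab/2)^{-n}$ stays finite until $\tau_*+\log\eta$. Hence the time shift in \eqref{eq:sandwich} cannot be reduced. Smoothing the radial drop gives shocks with $\eta$ arbitrarily close to $\eta_D$, so the uniform shift $\log\eta_D$ cannot be reduced either.

For the radial drop in $D=3$ we have $\alpha=\am|\Omega_2|$, and the integral is elementary:
\begin{equation}
\frac F{F_0}=\frac2\pi\,\frac{\arccos(-y)}{\sqrt{1-y^2}},\qquad y=e^{\tau-\tau_*},\qquad \tau_*=\log\frac{8S}{\pi\beta E}.
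\end{equation}

\section{Conclusions and Future Remarks}\label{sec:final}

We have turned the estimates of \cite{Geng} into sharp statements about all shocks in all dimensions. In empty dS the scrambling time is fixed by the energy up to a window of width $\frac{\beta}{2\pi}\log\eta_D$. The spherical shell sits at one end of this window and the radial drop of DS/dS sits at the other. Before scrambling, the two-sided OTOC of any probe increases at a rate of at least $2\pi/\beta$, and it is trapped between two translates of the spherical answer. A holographic dual of dS that reproduces these semiclassical correlators must obey the same inequalities.

The results apply in the shock wave limit, to classical sources, and to probes that do not backreact. The statements about the OTOC assume properties (i) and (ii) of the probe. A fully quantum source has a tail of large null momentum that lies beyond the range \eqref{eq:range}, so our argument does not select between the two resummations of the eikonal series found in \cite{CSTY}. It would be interesting to extend the inequalities to that case, and to learn whether \eqref{eq:main1} has a counterpart for perturbations of finite size, as a quantitative form of the Gao--Wald theorem.

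\end{document}
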